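\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{A short proof of the mean-field limit for the Vlasov--Poisson system\\
with cut-off $N^{-5/12+\sigma}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Feistl-Held and Pickl. It concerns $N$ particles in three dimensions with independent initial data and a Coulomb or Newton force cut off at distance $N^{-5/12+\sigma}$. Outside an event of probability smaller than any power of $1/N$, every particle stays within $N^{-1/6}$ of its Vlasov--Poisson characteristic. We group the particles into clusters according to their initial distance in phase space and show that clusters containing a hard collision are sparse. This count, two applications of Bernstein's inequality and a Gronwall argument give the result. For small $\sigma$ the initial density need not be differentiable or have any moments.
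\end{abstract}

\section{Introduction}

The Vlasov--Poisson system is expected to describe a large number of particles that interact electrostatically or gravitationally. On the microscopic side we take $N$ particles of unit mass, with positions $q_i\in\R^3$ and momenta $p_i\in\R^3$, which obey
\begin{equation}\label{newton}
\dot q_i=p_i,\qquad \dot p_i=\frac1N\sum_{j\ne i}f^N(q_i-q_j),\qquad i=1,\dots,N.
\end{equation}
Their initial states $X_1,\dots,X_N\in\R^6$ are independent with a common density $k_0$.

\begin{definition}
Fix $a\in\{\pm1\}$ and $\beta>0$. The pair force with and without cut-off is
\[
f^N(q)=\frac{a\,q}{\max(|q|,N^{-\beta})^3},\qquad f^\infty(q)=\frac{a\,q}{|q|^3}.
\]
\end{definition}

For $N\in\N\cup\{\infty\}$ the associated mean-field equation is
\begin{equation}\label{vlasov}
\partial_tk^N+p\cdot\nabla_qk^N+(f^N*\tilde k^N_t)\cdot\nabla_pk^N=0,\qquad
\tilde k^N_t(q)=\int_{\R^3}k^N_t(q,p)\,dp,\qquad k^N_0=k_0.
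\end{equation}
The case $N=\infty$ is the Vlasov--Poisson system. We compare \eqref{newton} with its characteristics for $\beta<\frac5{12}$. This range includes cut-offs well below the interparticle distance $N^{-1/3}$.

\subsection{Previous results}

For Lipschitz forces the mean-field limit goes back to Braun and Hepp \cite{BH} and Dobrushin \cite{Do}. Hauray and Jabin \cite{HJ1,HJ2} treated forces less singular than $|q|^{-1}$, and stronger singularities with a cut-off. They already exploited the short duration of close encounters. Boers and Pickl \cite{BP} compared the particles with independent mean-field trajectories by a law of large numbers. Lazarovici and Pickl \cite{LP} extended this to the Coulomb force with $\beta<\frac13$. Gra{\ss} \cite{Gr} reached $\beta<\frac7{18}$ by integrating the forces in time and separating good from bad particles. Feistl-Held and Pickl \cite{FP} reached $\beta<\frac5{12}$.

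Without cut-off, Duerinckx and Jabin \cite{DJ} have settled the two-dimensional case. Two recent preprints of He and Lin \cite{HL1,HL2} treat three dimensions, for smooth compactly supported data on a short time interval. They bound the mean square deviation outside an event of probability $O(N^{-d})$ for some $d>0$, and their proofs run to well over a hundred pages. These results do not contain the theorem of \cite{FP}, which bounds the maximal deviation on any time interval with failure probability $O(N^{-\gamma})$ for every $\gamma$. We know of no proof of that theorem other than the original one.

The proof in \cite{FP} uses three classes of particles with three stopping times. It decomposes the encounters into collision classes, surrounds the exceptional particles with clouds of auxiliary particles, and imports several lemmas from \cite{Gr}. The proof below has two classes and one stopping time. A single second moment estimate replaces the collision classes. No auxiliary particles are needed, because the bad particles are so sparse that the force on every particle can be bounded pointwise in time. Apart from textbook facts, we quote only Bernstein's inequality.

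Several ingredients are borrowed. The comparison scheme comes from \cite{BP}, and the second order Gronwall argument with its loss $e^{C\sqrt{\log N}}$ from \cite{LP}. The distinction between good and bad particles, the time-integrated law of large numbers and the union bound over disjoint hard pairs come from \cite{Gr,FP}. Lemma~\ref{passage} is a version of \cite[Corollary 2.7]{FP}, proved here by a standard convexity computation of Morawetz type. Section~\ref{removal} adapts the last section of \cite{FP}. Clusters, occupation times and a counterpart of inequality \eqref{square} also appear, for the true dynamics, in \cite[Section 1]{HL1}.

\subsection{The Newtonian and the effective dynamics}

Let $\Psi^N_{t,s}$ be the flow of \eqref{newton} on $\R^{6N}$. Let $\varphi^N_{t,s}=(\varphi^{1,N}_{t,s},\varphi^{2,N}_{t,s})$ be the flow on $\R^6$ of the characteristic equations
\[
\dot{\bar q}=\bar p,\qquad \dot{\bar p}=(f^N*\tilde k^N_t)(\bar q).
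\]
It preserves Lebesgue measure, and $k^N_t=k_0\circ\varphi^N_{0,t}$. We write $\Phi^N_{t,s}$ and $\Phi^\infty_{t,s}$ for the maps on $\R^{6N}$ that apply $\varphi^N_{t,s}$ and $\varphi^\infty_{t,s}$ to each particle, and we put $|X|_\infty=\max_i|X_i|$.

As in \cite{FP}, we fix $T>0$ and a probability density $k_0$ with
\begin{equation}\label{hyp}
k_0\in L^\infty(\R^6),\qquad \sup_{N\in\N}\,\sup_{0\le t\le T}\|\tilde k^N_t\|_\infty<\infty.
\end{equation}
By $k^\infty$ we mean the solution of the Vlasov--Poisson system that is transported by its characteristics and has bounded spatial density on $[0,T]$. Under \eqref{hyp} there is exactly one such solution; see Section~\ref{removal}.

\section{The mean-field limit for the Vlasov--Poisson system}

\begin{theorem}\label{main}
Assume \eqref{hyp} and one of the following:
\begin{enumerate}
\item[(a)] $\frac16<\beta<\frac5{12}$;
\item[(b)] $\frac1{12}<\beta<\frac5{12}$, $k_0\in C^1(\R^6)$, and $|\nabla k_0(q,p)|\le C(1+|p|)^{-3-\delta}$ for some $C,\delta>0$.
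\end{enumerate}
Then for every $\gamma>0$ there is a $C_\gamma$ such that, for all $N\in\N$,
\begin{equation}\label{claim}
\Prob\Big(\sup_{0\le t\le T}\big|\Psi^N_{t,0}(X)-\Phi^\infty_{t,0}(X)\big|_\infty>N^{-1/6}\Big)\le C_\gamma N^{-\gamma}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.1]{FP}, which is stated for $\beta=\frac5{12}-\sigma$ and proved there for small $\sigma>0$. Case (a) covers all $\sigma<\frac14$ without any smoothness of $k_0$. Case (b) covers all $\sigma<\frac13$, under a decay condition that is also used in \cite[Sections 1.2 and 4]{FP}. For $\sigma>\frac13$ the assertion is false in general, as the remark at the end of the paper shows.

\subsection{Heuristics for the two particle groups}

Choose $0<\sigma\le\frac1{12}$ with $\beta\le\frac5{12}-\sigma$, and set
\[
\eps=N^{-\frac5{12}+\sigma},\qquad
\eta=\frac1{N\eps^2}=N^{-\frac16-2\sigma},\qquad
R=N^{\sigma}\eta=N^{-\frac16-\sigma}.
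\]
Then $\eps\le\eta\le R$, the cut-off radius is at least $\eps$, and no particle exerts a force larger than $\eta$ on another. Good particles will stay within $\eps$ of their mean-field positions, and bad particles within $R$. The proof rests on three identities:
\begin{equation}\label{scales}
\frac1{N\eps R}=N^{-\sigma}\eps,\qquad NR^6=N^{-6\sigma},\qquad N^2\eps^2R^7=N^{-5\sigma}.
\end{equation}

Two particles at phase-space distance $w$ exchange momentum at most of order $1/(N\eps w)$. By the first identity this is much less than $\eps$ if $w>R$. We therefore link particles with $w\le R$. By the second identity the resulting clusters are small.

A cluster is bad if two of its members collide hard, that is, exchange momentum above $1/(N\eps R)$. A given pair does so with probability about $\eps^2R^4$. By the third identity a spatial ball of radius $R$ then contains very few bad particles. Whatever they do, the force they exert there is essentially at most $\eta$, which is less than $R$. Finally, a bad and a good particle lie in different clusters. They pass each other quickly, so the good particle is hardly disturbed.

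\subsection{Preliminary estimates}

From now on $N$ is large. Constants $C$ may depend on $T,\beta,\sigma$ and $k_0$, but not on $N$, on particle labels or on points in phase space. We write
\[
A\lesssim B\qquad\text{if}\qquad A\le e^{C\sqrt{\log N}}B.
\]
Thus powers of $\log N$ are $\lesssim1$, while $A\lesssim N^{-c}B$ with $B,c>0$ implies $A<B/2$ for large $N$. An event is \emph{typical} if its complement has probability $O(N^{-\gamma})$ for every $\gamma$. An intersection of polynomially many uniformly typical events is typical.

Until Section~\ref{removal} we omit the superscript $N$ from $f$, $k$ and $\varphi$. We put
\[
E_t=f*\tilde k_t,\qquad \br q_r=(|q|^2+r^2)^{1/2},\qquad g(q)=\br q_\eps^{-3}.
\]

\begin{lemma}\label{force}
For all $q,q'\in\R^3$,
\begin{equation}\label{lip}
|f(q)|\le2\br q_\eps^{-2},\qquad |f(q)-f(q')|\le C\big(g(q)+g(q')\big)|q-q'|.
\end{equation}
If $|q-q'|\le2\eps$, the term $g(q')$ may be omitted. If $|u|,|u'|\le2R$, then
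\begin{equation}\label{coarse}
|f(q+u)-f(q+u')|\le
\begin{cases}
CR\,\br q_R^{-3}&\text{if }|q|>4R,\\
CR^3\eps^{-2}\br q_R^{-3}&\text{for all }q.
\end{cases}
\end{equation}
Moreover $|E_t|\le C$, $g*\tilde k_t\le C\log N$, and $E_t$ has Lipschitz constant at most $C\log N$.
\end{lemma}

\begin{proof}
The definition of $f$ gives $|f|\le\min(\eps^{-2},|q|^{-2})$ and $|\nabla f|\le Cg$ off the sphere $|q|=N^{-\beta}$. Suppose $|q|\le|q'|$. If $|q-q'|\le\frac12\br q_\eps$, then $g\le8g(q)$ on the segment from $q$ to $q'$. Otherwise $|f(q)|+|f(q')|\le4\br q_\eps^{-2}\le8g(q)|q-q'|$. This proves \eqref{lip}. The values of $g$ at points within $2\eps$ of each other are comparable.

For $|q|>4R$, \eqref{coarse} follows from \eqref{lip} and $R\ge\eps$. For $|q|\le4R$ it follows from $|f|\le\eps^{-2}$. To bound $E_t$ and $g*\tilde k_t$, split the convolutions at distance $1$ and use \eqref{hyp}. The Lipschitz bound then follows from \eqref{lip}.
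\end{proof}

For a curve $y\in C^2([0,\tau];\R^3)$ with $\tau\le T$, let
\[
\|y\|_\tau=\sup_{[0,\tau]}\big(|y|+|\dot y|\big)+\int_0^\tau|\ddot y|\,dt.
\]

\begin{lemma}\label{gronwall}
Let $0\le L\le C\log N$ and $\tau\le T$.
\begin{enumerate}
\item[(i)] If $u\ge0$ is continuous and $u(t)\le b+L\int_0^t\int_0^su(r)\,dr\,ds$ on $[0,\tau]$, then $u\lesssim b$.
\item[(ii)] If $|\ddot y|\le L|y|+\phi$ on $[0,\tau]$ with $\phi\ge0$, then $\|y\|_\tau\lesssim|y(0)|+|\dot y(0)|+\int_0^\tau\phi\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating the inequality in (i) gives $u(t)\le b\cosh(\sqrt L\,t)$. For (ii), apply (i) to $u=|y|$, and then integrate the bound on $|\ddot y|$.
\end{proof}

Let $x,x'\in\R^6$, $w=|x-x'|$ and $\bar y(t)=\varphi^1_{t,0}(x)-\varphi^1_{t,0}(x')$. Then $|\ddot{\bar y}|\le C\log N\,|\bar y|$. Part (ii), applied forwards and backwards in time, shows that $y=\bar y$ satisfies
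\begin{equation}\label{comparable}
\|y\|_\tau\lesssim w\lesssim\inf_{[0,\tau]}\big(|y|+|\dot y|\big)
\end{equation}
with $\tau=T$. Such a curve cannot linger near the origin.

\begin{lemma}\label{passage}
If $y\in C^2([0,\tau];\R^3)$ satisfies \eqref{comparable} with some $w>0$, then
\[
\int_0^\tau\br{y(t)}_r^{-2}\,dt\lesssim\frac1{rw}\qquad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
Let $\mu(s)$ be the measure of $\{t\le\tau:|y(t)|\le s\}$, and let $w_0=\inf(|y|+|\dot y|)\gtrsim w$. We claim that $\mu(s)\lesssim s/w$. If $s\ge w_0/2$, this follows from $\mu(s)\le T$. If $s<w_0/2$, then $|\dot y|\ge w_0/2$ whenever $|y|\le s$. Now
\[
\frac{d^2}{dt^2}\br y_s=\frac{|\dot y|^2}{\br y_s}-\frac{(y\cdot\dot y)^2}{\br y_s^3}+\frac{y\cdot\ddot y}{\br y_s}
\ \ge\ \frac{s^2|\dot y|^2}{\br y_s^3}-|\ddot y|,
\qquad \Big|\frac d{dt}\br y_s\Big|\le|\dot y|.
\]
Integration over $[0,\tau]$ gives $w_0^2\mu(s)/s\le C\|y\|_\tau\lesssim w$, which proves the claim. Hence
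\[
\int_0^\tau\br y_r^{-2}\,dt=\int_0^\infty\frac{2s\,\mu(s)}{(s^2+r^2)^2}\,ds\lesssim\frac1{rw}.\qedhere
\]
\end{proof}

We measure the strength of a mean-field encounter by
\[
I(x,x')=\int_0^T\br{\bar y(t)}_\eps^{-2}\,dt.
\]
By Lemma~\ref{passage} we can fix a number $\Lambda$ with $1\le\Lambda\lesssim1$ such that
\begin{equation}\label{kick}
I(x,x')\le\frac{\Lambda}{\eps|x-x'|}\qquad\text{for all }x\ne x'.
\end{equation}

\begin{lemma}\label{moment}
Let $x\in\R^6$, let $X'$ have density $k_0$, and write $I=I(x,X')$ and $w=|x-X'|$. Then
\[
\E\big[I^2\big]\lesssim1,\qquad \E\big[I^2\,\mathbf 1_{w\le R}\big]\lesssim R^2.
\]
\end{lemma}

\begin{proof}
For every $r>0$ we have $\br q_\eps^{-2}\le rg(q)+2\br q_r^{-2}$, as one sees by distinguishing $\br q_\eps\le r$ from $\br q_\eps>r$. With $G=\int_0^Tg(\bar y)\,dt$, Lemma~\ref{passage} gives $I\lesssim rG+1/(rw)$. The choice $r=(Gw)^{-1/2}$ yields
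\begin{equation}\label{square}
I^2\lesssim G/w.
\end{equation}
Let $0<s\le1$. On the event $w\le s$, \eqref{comparable} gives $|\bar y|,|\dot{\bar y}|\le s'$ for a deterministic $s'\lesssim s$, and also $1/w\lesssim1/|\dot{\bar y}|$. At each time the pair $(\bar y,\dot{\bar y})$ has a density bounded by $\|k_0\|_\infty$. Therefore
\[
\E\big[I^2\,\mathbf 1_{w\le s}\big]\lesssim\int_{|q|\le s'}g(q)\,dq\int_{|p|\le s'}\frac{dp}{|p|}\lesssim s^2.
\]
Take $s=R$ and $s=1$. It remains to note that $\E[I^2\mathbf 1_{w>1}]\lesssim\E[G]\le CT\log N$ by Lemma~\ref{force}.
\end{proof}

Finally we recall Bernstein's inequality \cite[Theorem 2.10]{BLM}. If $W_j$ are independent centred real variables with $|W_j|\le B$ and $\sum_j\E W_j^2\le V$, then $\Prob\big(|\sum_jW_j|>\sqrt{2Vu}+Bu\big)\le2e^{-u}$ for all $u>0$. We use it componentwise with $u=(\log N)^2$. Given $N-1$ independent copies $Y_j$ of a vector $Y\in\R^4$ with $|Y|\le b$ and $\E|Y|^2\le v$, it shows that
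\begin{equation}\label{bernstein}
\Big|\frac1N\sum_jY_j-\E Y\Big|\lesssim\sqrt{\frac vN}+\frac bN
\end{equation}
with probability at least $1-8e^{-(\log N)^2}$.

\section{Proof of Theorem \ref{main}}

In this section we prove the following estimate, which holds for every $0<\beta\le\frac5{12}-\sigma$. Section~\ref{removal} then replaces $\Phi^N$ by $\Phi^\infty$.

\begin{proposition}\label{core}
Under \eqref{hyp}, typically $\sup_{0\le t\le T}|\Psi^N_{t,0}(X)-\Phi^N_{t,0}(X)|_\infty\lesssim N^{-\frac16-2\sigma}$.
\end{proposition}

Let $q_i(t)$ solve \eqref{newton}, let $\bar q_i(t)=\varphi^1_{t,0}(X_i)$, and set
\[
e_i=q_i-\bar q_i,\qquad \bar y_{ij}=\bar q_i-\bar q_j,\qquad w_{ij}=|X_i-X_j|,\qquad I_{ij}=I(X_i,X_j).
\]

\begin{definition}
Link the particles $i\neq j$ if $w_{ij}\le R$. The connected components of this graph are the \emph{clusters}. A pair $i\ne j$ is \emph{hard} if $I_{ij}>\lambda:=\Lambda/(\eps R)$. A particle is \emph{bad} if its cluster contains a hard pair, and \emph{good} otherwise.
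\end{definition}

By \eqref{kick} every hard pair is linked, so a good particle belongs to no hard pair. A good and a bad particle lie in different clusters, so they have $w_{ij}>R$. By Chebyshev's inequality and Lemma~\ref{moment},
\begin{equation}\label{hard}
\Prob\big(\{i,j\}\text{ is hard}\,\big|\,X_i\big)\le\lambda^{-2}\,\E\big[I_{ij}^2\mathbf 1_{w_{ij}\le R}\,\big|\,X_i\big]\lesssim\eps^2R^4.
\end{equation}

\subsection{Typical initial data}

To treat $f$ and $g$ together, let $h=(f,\eps g):\R^3\to\R^4$. Then $|h(q)|\le3\br q_\eps^{-2}$. Define
\begin{gather*}
Z_i(t,\xi)=\frac1N\sum_{j\ne i}h\big(\bar y_{ij}(t)+\xi\big)-(h*\tilde k_t)\big(\bar q_i(t)+\xi\big),\\
U_i(t)=\max_{\xi\in\eps\Z^3,\ |\xi|\le2R}|Z_i(t,\xi)|,\qquad
V_i(t)=\sum_{j\text{ bad}}R^3\br{\bar y_{ij}(t)}_R^{-3}.
\end{gather*}
These quantities depend only on the independent mean-field trajectories.

\begin{lemma}\label{typical}
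Typically the following three bounds hold:
\begin{align}
\int_0^TU_i(t)\,dt&\lesssim\eta&&\text{for all }i,\label{A}\\
\int_0^TV_i(t)\,dt&\lesssim1&&\text{for all }i,\label{B}\\
\sup_{0\le t\le T}\Big|\int_0^tZ_i(s,0)\,ds\Big|&\lesssim N^{-\sigma}\eps&&\text{for all good }i.\label{C}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: $U_i$ at a fixed time.} Given $X_i$, the vectors $h(\bar y_{ij}(t)+\xi)$, $j\ne i$, are independent with mean $(h*\tilde k_t)(\bar q_i+\xi)$. They are bounded by $3\eps^{-2}$ and have second moment at most $C\int\br q_\eps^{-4}dq\le C/\eps$. By \eqref{bernstein}, typically $|Z_i(t,\xi)|\lesssim\sqrt{\eps\eta}+\eta\le2\eta$. There are polynomially many pairs $(i,\xi)$, so typically $\max_iU_i(t)\lesssim\eta$.

\emph{Step 2: $V_i$ at a fixed time.} Let $K=\lceil\log N\rceil$. If a cluster has more than $K$ members, then some $i$ has $K$ other particles $j$ with $w_{ij}\le KR$. By \eqref{scales} this has probability at most
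\[
N\big(CN(KR)^6\big)^K=N\big(CK^6N^{-6\sigma}\big)^K.
\]
So typically every cluster has at most $K$ members. In that case \eqref{comparable} gives $|\bar y_{ij}(t)|\lesssim R$ for any two members of a cluster.

Suppose in addition that some ball of radius $R$ contains $\bar q_j(t)$ for more than $K^2$ bad particles $j$. These come from at least $K+1$ different clusters. Choosing a hard pair in each, we obtain disjoint hard pairs $\{j_l,j_l'\}$, $0\le l\le K$, with $|\bar q_{j_l}(t)-\bar q_{j_0}(t)|\le R'$ for a deterministic $R'\lesssim R$. Fix distinct labels $j_0,j_1,j_1',\dots,j_K,j_K'$ and condition on $X_{j_0}$. The events
\[
\big\{\,|\bar q_{j_l}(t)-\bar q_{j_0}(t)|\le R'\text{ and }\{j_l,j_l'\}\text{ is hard}\,\big\},\qquad 1\le l\le K,
\]
are then independent. By \eqref{hyp} and \eqref{hard}, each has probability $\lesssim R^3\cdot\eps^2R^4=N^{-2-5\sigma}$. Summing over the at most $N^{2K+1}$ choices of labels gives a total probability of at most $N\cdot N^{-4\sigma K}$.

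Thus, typically, every ball of radius $R$ contains at most $K^2$ bad particles at time $t$. A ball of radius $2^lR$ is covered by $C8^l$ such balls. So the region $|\bar y_{ij}|\le R$ and each shell $2^{l-1}R<|\bar y_{ij}|\le2^lR$ contribute at most $CK^2$ to $V_i(t)$. The particles with $|\bar y_{ij}|>NR$ contribute at most $N^{-2}$. Hence $\max_iV_i(t)\le CK^2\log N\lesssim1$.

\emph{Step 3: integration in time.} The probability bounds in Steps 1 and 2 are uniform in $t$. By Fubini's theorem and Markov's inequality, the set of times at which one of the two conclusions fails typically has measure at most $N^{-2}$. At those times we use the trivial bounds $U_i\le6\eps^{-2}\le6N$ and $V_i\le N$. This proves \eqref{A} and \eqref{B}.

\emph{Step 4: proof of \eqref{C}.} Fix $i$ and $t$, condition on $X_i$, and let
\[
Y_j=\mathbf 1_{I_{ij}\le\lambda}\int_0^th(\bar y_{ij}(s))\,ds,\qquad j\ne i.
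\]
These vectors are independent and bounded by $3\lambda$, and $\E|Y_j|^2\lesssim1$ by Lemma~\ref{moment}. Their mean differs from $\int_0^t(h*\tilde k_s)(\bar q_i(s))\,ds$ by at most
\[
3\,\E\big[I_{ij}\mathbf 1_{I_{ij}>\lambda}\big]\le3\lambda^{-1}\E\big[I_{ij}^2\big]\lesssim\eps R.
\]
By \eqref{bernstein}, typically
\[
\Big|\frac1N\sum_{j\ne i}Y_j-\int_0^t(h*\tilde k_s)(\bar q_i(s))\,ds\Big|
\lesssim N^{-1/2}+\frac1{N\eps R}+\eps R\le3N^{-5/12}=3N^{-\sigma}\eps.
\]
Typically this holds for all $i$ and all $t\in[0,T]\cap N^{-2}\Z$ at once. For good $i$ all the indicators equal $1$, so the left-hand side is $|\int_0^tZ_i(s,0)\,ds|$. Since $|Z_i|\le6N$, the bound extends to all $t\in[0,T]$.
\end{proof}

The rest of the argument is deterministic. Fix initial data that satisfy \eqref{A}--\eqref{C}. Let $\tau>0$ be the largest time in $[0,T]$ such that
\begin{equation}\label{stop}
|e_i|\le R\ \text{ for all }i,\qquad |e_i|\le\eps\ \text{ for all good }i,\qquad\text{throughout }[0,\tau].
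\end{equation}
We shall improve both bounds. The deviations satisfy $e_i(0)=\dot e_i(0)=0$ and
\begin{equation}\label{error}
\ddot e_i=\frac1N\sum_{j\ne i}f(\bar y_{ij}+e_i-e_j)-E_t(\bar q_i).
\end{equation}

\subsection{Controlling the deviation of all particles}

Fix any $i$ and any $t\le\tau$. Choose $\xi\in\eps\Z^3$ with $|\xi-e_i(t)|\le\eps$, so that $|\xi|\le2R$. By \eqref{stop} and Lemma~\ref{force},
\[
\big|f(\bar y_{ij}+e_i-e_j)-f(\bar y_{ij}+\xi)\big|\le
\begin{cases}
C\eps\,g(\bar y_{ij}+\xi)&\text{if $j$ is good},\\
CR^3\eps^{-2}\br{\bar y_{ij}}_R^{-3}&\text{if $j$ is bad}.
\end{cases}
\]
Sum over $j\ne i$ and divide by $N$. The good particles contribute at most $C(U_i+\eps\log N)$, and the bad ones at most $C\eta V_i$. Furthermore,
\[
\Big|\frac1N\sum_{j\ne i}f(\bar y_{ij}+\xi)-E_t(\bar q_i+\xi)\Big|\le U_i,\qquad
|E_t(\bar q_i+\xi)-E_t(\bar q_i)|\le C\log N\,(|e_i|+\eps).
\]
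Hence \eqref{error} gives
\[
|\ddot e_i|\le C\log N\,|e_i|+C\big(U_i+\eta V_i+\eps\log N\big)\qquad\text{on }[0,\tau].
\]
From \eqref{A}, \eqref{B}, $\eps\le\eta$ and Lemma~\ref{gronwall}(ii) we conclude that
\begin{equation}\label{all}
\|e_i\|_\tau\lesssim\eta=N^{-\sigma}R\qquad\text{for all }i.
\end{equation}

\subsection{Controlling the deviation of the good particles}

Let $i$ be good and $t\le\tau$. Write $y_{ij}=\bar y_{ij}+e_i-e_j$ for the true relative position, and $d_{ij}=|f(y_{ij})-f(\bar y_{ij})|$. Integrating \eqref{error} gives
\begin{equation}\label{split}
|\dot e_i(t)|\le\Big|\int_0^tZ_i(s,0)\,ds\Big|
+\frac1N\sum_{j\text{ bad}}\int_0^td_{ij}\,ds
+\frac1N\sum_{j\ne i\text{ good}}\int_0^td_{ij}\,ds.
\end{equation}
The first term is $\lesssim N^{-\sigma}\eps$ by \eqref{C}.

\subsubsection{Bad partners}

We claim that every bad $j$ satisfies
\begin{equation}\label{badpartner}
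\int_0^\tau d_{ij}\,dt\lesssim\frac{R^2}\eps\int_0^T\br{\bar y_{ij}}_R^{-3}\,dt.
\end{equation}
If $|\bar y_{ij}|>4R$ throughout $[0,T]$, this follows from the first line of \eqref{coarse}, because $R\le R^2/\eps$.

Suppose instead that $|\bar y_{ij}|\le4R$ at some time in $[0,T]$. Recall that $w_{ij}>R$. By \eqref{all} we have $\|e_i-e_j\|_\tau\lesssim N^{-\sigma}w_{ij}$. So $y_{ij}$ inherits \eqref{comparable}, with $w=w_{ij}$, from $\bar y_{ij}$. By \eqref{lip} and Lemma~\ref{passage}, applied to both curves, the left-hand side of \eqref{badpartner} is $\lesssim1/(\eps w_{ij})$. On the other hand, $|\dot{\bar y}_{ij}|\lesssim w_{ij}$ and $R/w_{ij}<1$, so $|\bar y_{ij}|\le5R$ on a subinterval of $[0,T]$ of length $\gtrsim R/w_{ij}$. The right-hand side is therefore $\gtrsim1/(\eps w_{ij})$. This proves \eqref{badpartner}.

By \eqref{badpartner}, \eqref{B} and \eqref{scales}, the second term of \eqref{split} is
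\[
\lesssim\frac1{N\eps R}\int_0^TV_i\,dt\lesssim N^{-\sigma}\eps.
\]

\subsubsection{Good partners}

Let $D(t)=\max_{j\text{ good}}\sup_{s\le t}|e_j(s)|$. This function is continuous and nondecreasing, and $D\le\eps$ on $[0,\tau]$. For good $j$, Lemma~\ref{force} gives $d_{ij}\le CD\,g(\bar y_{ij})$. Moreover,
\[
\frac1N\sum_{j\ne i}g(\bar y_{ij}(s))\le C\log N+\zeta_i(s),
\]
where $\eps\zeta_i(s)$ is the last component of $Z_i(s,0)$. By the second mean value theorem there is an $s_0\in[0,t]$ with
\[
\int_0^tD\,\zeta_i\,ds=D(t)\int_{s_0}^t\zeta_i\,ds.
\]
By \eqref{C} and $D\le\eps$, this is $\lesssim N^{-\sigma}\eps$ in absolute value. So the third term of \eqref{split} exceeds $C\log N\int_0^tD\,ds$ by at most a quantity $\lesssim N^{-\sigma}\eps$.

\subsubsection{Conclusion}

We have shown that, for some $b\lesssim N^{-\sigma}\eps$,
\[
|\dot e_i(t)|\le b+C\log N\int_0^tD\,ds\qquad\text{for all good $i$ and all }t\le\tau.
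\]
Integrating once more and taking the maximum gives $D(t)\le Tb+C\log N\int_0^t\int_0^sD\,dr\,ds$. By Lemma~\ref{gronwall}(i), $D(\tau)\lesssim N^{-\sigma}\eps$.

Together with \eqref{all}, this shows that for large $N$ both inequalities in \eqref{stop} are strict on $[0,\tau]$. By continuity, $\tau=T$. Now \eqref{all} is the assertion of Proposition~\ref{core}.\qed

\section{Removal of the cut-off and molecular chaos}\label{removal}

\begin{lemma}\label{flows}
Assume \eqref{hyp}. Then $\sup_{x\in\R^6}\sup_{t\le T}|\varphi^N_{t,0}(x)-\varphi^\infty_{t,0}(x)|\lesssim N^{-\beta}$. Under the gradient bound of Theorem~\ref{main}(b), the same holds with $N^{-2\beta}$.
\end{lemma}

\begin{proof}
Let $N\le M\le\infty$. Write $q^N(x)=\varphi^{1,N}_{t,0}(x)$ and $\Delta(t)=\sup_x|q^N(x)-q^M(x)|$. The mean-field forces are bounded, so $\Delta$ is finite and continuous. The difference of the forces along the two characteristics equals
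\begin{equation}\label{forcediff}
\int\Big[f^N\big(q^N(x)-q^N(x')\big)-f^N\big(q^M(x)-q^M(x')\big)\Big]k_0(x')\,dx'
+\big((f^N-f^M)*\tilde k^M_t\big)\big(q^M(x)\big).
\end{equation}
By \eqref{lip}, the integral is at most $C\Delta\,(\|g*\tilde k^N_t\|_\infty+\|g*\tilde k^M_t\|_\infty)\le C\log N\,\Delta$ in absolute value. Lemma~\ref{gronwall}(i) now bounds the difference of the positions, and one integration of \eqref{forcediff} bounds the difference of the momenta:
\begin{equation}\label{stability}
\sup_{x,\,t\le T}|\varphi^N_{t,0}(x)-\varphi^M_{t,0}(x)|\lesssim b_{N,M}:=\sup_{t\le T}\|(f^N-f^M)*\tilde k^M_t\|_\infty.
\end{equation}
The kernel $f^N-f^M$ is odd, vanishes for $|q|>N^{-\beta}$, and is bounded by $2|q|^{-2}$. Hence $b_{N,M}\le CN^{-\beta}$. The case $M=\infty$ is the first assertion.

Now assume the gradient bound and take $M=2N$. By \eqref{comparable}, the map $\varphi^M_{0,t}$ has Lipschitz constant $\lesssim1$. It changes momenta by at most $C$. Therefore $|\nabla k^M_t(q,p)|\lesssim(1+|p|)^{-3-\delta}$ almost everywhere, and $\tilde k^M_t$ has Lipschitz constant $\lesssim1$. Since the kernel is odd,
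\[
b_{N,2N}\lesssim\int_{|q|\le N^{-\beta}}\frac{dq}{|q|}\le CN^{-2\beta}.
\]
By the first assertion, $\varphi^{2^lN}\to\varphi^\infty$ as $l\to\infty$. Summing \eqref{stability} along $N,2N,4N,\dots$ gives the bound $\sum_{l\ge0}e^{C\sqrt{\log(2^lN)}}(2^lN)^{-2\beta}\lesssim N^{-2\beta}$.
\end{proof}

The same computation justifies our definition of $k^\infty$. With finite $M$, \eqref{stability} shows that the maps $\varphi^N_{t,0}$ converge uniformly. The limit transports $k_0$ to the weak limit of $k^N_t$, which inherits the bounds \eqref{hyp}. By \eqref{forcediff} the forces converge too, so the limit is the characteristic flow of a solution. Any other solution with bounded spatial density satisfies \eqref{stability} with $M=\infty$, and so has the same flow.

\begin{proof}[Completion of the proof of Theorem \ref{main}]
By Proposition~\ref{core} and Lemma~\ref{flows}, typically
\[
\sup_{0\le t\le T}\big|\Psi^N_{t,0}(X)-\Phi^\infty_{t,0}(X)\big|_\infty\lesssim N^{-\frac16-2\sigma}+N^{-\kappa},
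\]
where $\kappa=\beta$ in case (a) and $\kappa=2\beta$ in case (b). In both cases $\kappa>\frac16$, so the left-hand side is below $N^{-1/6}$ for large $N$. The finitely many remaining values of $N$ are absorbed into $C_\gamma$.
\end{proof}

The components of $\Phi^\infty_{t,0}(X)$ are independent with density $k^\infty_t$. Hence, for each fixed $m$, the law of the first $m$ particles is within $O(N^{-1/6})$ of $(k^\infty_t)^{\otimes m}$ in the bounded Lipschitz distance, uniformly on $[0,T]$. This is propagation of chaos.

\begin{remark*}
The value $\frac1{12}$ in Theorem~\ref{main} cannot be lowered. Take $k_0\in C_c^\infty(\R^6)$ and $T$ small, so that \eqref{hyp} holds and $k^\infty$ is smooth. Taylor expansion gives
\[
(f^N-f^\infty)*\tilde k^\infty_t=\tfrac{2\pi a}5N^{-2\beta}\nabla\tilde k^\infty_t+O(N^{-3\beta}).
\]
For $t\le1/\log N$, \eqref{forcediff} with $M=\infty$ yields $\Delta(t)\le Ct^2N^{-2\beta}$, so the integral in \eqref{forcediff} is $o(N^{-2\beta})$. At time $1/\log N$, the momenta of the two characteristics starting from $(q,p)$ therefore differ by $\big(\frac{2\pi a}5\nabla\tilde k_0(q)+o(1)\big)N^{-2\beta}/\log N$. If $\beta<\frac1{12}$, then for large $N$ this exceeds $2N^{-1/6}$ in norm on a fixed set of positive $k_0$-measure. By Proposition~\ref{core}, \eqref{claim} then fails.
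\end{remark*}

\end{document}
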